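\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\Ql}{\overline{\mathbb Q}_{\ell}}
\newcommand{\cA}{{\mathscr A}}
\newcommand{\cF}{{\mathscr F}}
\newcommand{\caO}{{\mathcal O}}
\newcommand{\fJ}{{\mathfrak J}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\bE}{\breve{E}}
\newcommand{\coh}{{\rm H}}
\newcommand{\N}{{\rm N}}
\newcommand{\mat}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}
\newcommand{\iso}{\stackrel{\sim}{\longrightarrow}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cInd}{c-Ind}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
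\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Ramified automorphic induction for $\GL_2$ by Galois descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a local field of odd positive characteristic. Ivanov showed that the
ramified supercuspidal representations of $\GL_2(F)$, with their parametrization
by admissible pairs, are realized by the cohomology of certain zero-dimensional
extended affine Deligne-Lusztig varieties. We give a short proof, which computes
no character values. An averaging argument shows that each variety is a single
$\GL_2(F)$-orbit. One matrix identity then gives the stabilizer and the torus
action, and exhibits the cohomology as the representation induced from the
cuspidal type.
\end{abstract}

\maketitle

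\section{Introduction}

Deligne and Lusztig \cite{DL} used $\ell$-adic cohomology to pass from characters
of maximal tori to representations of a finite reductive group. Over a local field
$F$ one has to allow for ramified tori as well. After work of Stasinski \cite{St}
over finite local rings, Ivanov \cite{Iv2} introduced for this purpose the
\emph{extended affine Deligne-Lusztig varieties}. His main theorem says that, for
$G = \GL_2$ and a tamely ramified torus, their cohomology reproduces the
correspondence known from the theory of types. In this article we give a direct
proof of that theorem.

\subsection*{Main result}
Let $F = k((t))$, with $k$ a finite field of odd characteristic, and let $E/F$ be a
ramified quadratic extension. An admissible pair $(E/F,\chi)$ gives rise to two
representations of $G(F)$. The first, $\pi_\chi$, is compactly induced from an
explicit character of an open subgroup $J$ (\cite{BH} \S19). The second, $R_\chi$,
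is defined through the cohomology of a variety $X$, on which $G(F)$ acts from the
left and an extension $\tilde I/I^m$ of $E^\times/U_E^{m+1}$ acts from the right.

\begin{thm}[rough statement; cf. Theorems \ref{thm:structure} and \ref{thm:main}]
\label{thm:A}
The variety $X$ is a disjoint union of $k$-rational points, and
$R_\chi \cong \pi_\chi$ for every admissible pair $(E/F,\chi)$ with $E/F$ ramified.
Thus $\chi \mapsto R_\chi$ parametrizes the ramified irreducible supercuspidal
representations of $G(F)$.
\end{thm}

This is \cite{Iv2} Theorem 4.2, together with the zero-dimensionality from
\cite{Iv2} Theorem 3.8. Adding the earlier result \cite{Iv1} Theorem 4.3 on the
unramified torus, as is done in \cite{Iv2}, one obtains \cite{Iv2} Theorem 1.2.

\subsection*{The proof}
There are three steps.
\begin{itemize}
\item[(1)] A coset of the level subgroup $I^m$ is an affine space of matrices.
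After a translation, the two conditions defining $X$ say that this space is
Frobenius-stable and meets its conjugate under inertia. By averaging, it then
contains a matrix with entries in $F$. So $G(F)$ is transitive on $X$
(Lemma \ref{lm:descent}).
\item[(2)] The base point of $X$ is a matrix which diagonalizes
$E \subseteq M_2(F)$. Conjugating by it shows that $X = G(F)/K$ for an explicit
normal subgroup $K$ of $J$, and that the group acting on the right is $J/K$
(Theorem \ref{thm:structure}).
\item[(3)] Under this identification, the inflation of $\chi$ to $\tilde I/I^m$ is
the character of $J$ from which $\pi_\chi$ is induced by definition.
\end{itemize}
The isomorphism $R_\chi \cong \pi_\chi$ therefore depends only on the definitions
of its two sides. The remaining assertions of the theorem are then textbook
properties of $\pi_\chi$. For completeness we also check irreducibility and
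cuspidality directly. As in \cite{Iv2}, the fact that the $\pi_\chi$ exhaust the
ramified supercuspidal representations is quoted from \cite{BH}.

\subsection*{Relation to earlier work}
The proof in \cite{Iv2} first describes $X$ by equations, using the Bruhat-Tits
tree and coordinates on Schubert cells. It then counts fixed points to obtain the
traces of unipotent and of elliptic elements, and determines the restriction of an
inducing datum to $E^\times$ by means of a theory of modifications of characters
(\cite{Iv2} Theorem 4.18). Finally it appeals to the classification of cuspidal
inducing data and to a second trace computation on the side of types. We need none
of these intermediate results, and we do not reprove them.

The sequel \cite{Iv3} treats wildly ramified tori. It introduces better
coordinates, but again rests on trace computations on both sides. It also compares
the abelianized group acting on the right with a group extracted from the theory of
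types; this is the closest precursor of step (2) known to us. A section of
\cite{Iv3} is devoted to a ``slight simplification'' of the tame proof; we know
that section only through its announcement in the introduction there. More
recently, Ivanov and Nie \cite{IN} realized regular supercuspidal representations
of general tame groups, for large residue fields. Their varieties are different
ones, built from Yu's subgroups, and they leave the comparison with \cite{Iv2} open.

Our tools are classical. The averaging in step (1) is the usual proof of Galois
descent for affine spaces; the related vanishing of tame Galois cohomology of
congruence subgroups appears in \cite{IN} Lemma 2.1, following \cite{PR}. Matrices
with Galois conjugate columns occur already in \cite{DL} \S2. Extending a character
of $E^\times$ trivially along the orthogonal complement of $E$ is an idea of Howe
\cite{Ho}, and groups like $K$ occur in Yu's construction \cite{Yu}. Our
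contribution is the observation that these tools determine $X$ together with both
group actions.

\subsection*{Outline}
Section \ref{sec:def} recalls the varieties. Section \ref{sec:geometry} contains
steps (1) and (2), and Section \ref{sec:main} completes the proof. Sections
\ref{sec:irred} and \ref{sec:nonminimal} are complements. The latter realizes
non-minimal pairs in even level, a possibility raised in \cite{Iv2} Section 4.2.


\section{Extended affine Deligne-Lusztig varieties for $\GL_2$}\label{sec:def}

\subsection{Preliminaries}

\subsubsection{Basic notation}
Let $k$, $F$, $E$ be as above and $G = \GL_2$. We choose uniformizers $t$ of $F$
and $u$ of $E$ with $u^2 = t$. Put $\bE = \bar k((u))$, and let $v$ be its
valuation, with $v(u) = 1$. The commuting automorphisms
\[ \sigma\Big(\sum a_i u^i\Big) = \sum a_i^{\sharp k} u^i, \qquad
   \tau\Big(\sum a_i u^i\Big) = \sum a_i (-u)^i \]
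of $\bE$ act entrywise on matrices. For $a \in E$ we write $\bar a = \tau(a)$. The
symbols $\caO_L$, $\fp_L$ and $U_L^r = 1 + \fp_L^r$ (for $r \geq 1$) have their
usual meaning for $L = F, E, \bE$.

\subsubsection{Level subgroups and relative position}
Fix integers $m, n \geq 1$. Put
\[ I = \mat{\caO_{\bE}^\times}{\caO_{\bE}}{\fp_{\bE}}{\caO_{\bE}^\times}, \qquad
   I^m = 1 + \mat{\fp_{\bE}^{m+1}}{\fp_{\bE}^{m}}{\fp_{\bE}^{m+1}}{\fp_{\bE}^{m+1}}. \]
Let $Z$ be the group of scalar matrices in $G(\bE)$. The group $I^m$ is normal in
$ZI$ and stable under $\sigma$ and $\tau$. The quotient $G(\bE)/I^m$ is the set of
$\bar k$-points of an ind-scheme $\cF^m$ of ind-finite type over $k$
(\cite{PR} Theorem 1.4). Further, put
\[ \delta = (-1)^{\lfloor n/2 \rfloor} u^{-n}, \qquad
   \dot w = \mat{0}{\bar\delta}{\delta^{-1}}{0}. \]
This is the element $\dot w$ of \cite{Iv2} Notation 3.4. All we will use about
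$\delta$ is that it lies in $E$ and has valuation $-n$.

\subsection{The varieties}

\begin{Def}[\cite{Iv2} Sections 2.2 and 3.3]\label{def:X}
Set
\begin{align*}
X &= \{ xI^m \in G(\bE)/I^m \colon x^{-1}\sigma(x) \in I^m, \
        x^{-1}\tau(x) \in I^m \dot w I^m \}, \\
\tilde I &= \{ i \in ZI \colon i^{-1}\sigma(i) \in I^m, \
        i^{-1}\dot w\,\tau(i) \in I^m \dot w I^m \}.
\end{align*}
\end{Def}

In \cite{Iv2} these are called $X^m_{\underline w_m}(1)$ and
$\tilde I_{m,\underline w_m}$. Multiplication gives commuting actions on $X$, of
$G(F)$ from the left and of $\tilde I/I^m$ from the right.

The condition on $\sigma$ says that every point of $X$ is $k$-rational. So $X$
meets each closed subscheme of finite type of $\cF^m$ in a finite set. Hence $X$ is
closed in $\cF^m$, and with its reduced structure it is a disjoint union of copies
of $\Spec k$.


\section{The tamely ramified torus: geometry}\label{sec:geometry}

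\subsection{Some preliminaries}

\subsubsection{Coordinates on $M_2(F)$}
Embed $E$ in $M_2(F)$ by the $F$-algebra map $\iota$ with
$\iota(u) = \left(\begin{smallmatrix} 0 & 1 \\ t & 0 \end{smallmatrix}\right)$, and
let $s = \diag(1,-1)$. For $a = a_0 + a_1u$ and $b = b_0 + b_1u$, with
$a_i, b_i \in F$, put
\begin{equation}\label{eq:coord}
[a,b] := \iota(a) + \iota(b)s = \mat{a_0 + b_0}{a_1 - b_1}{t(a_1 + b_1)}{a_0 - b_0}.
\end{equation}
Every element of $M_2(F)$ has this form for unique $a, b \in E$. From
$s\iota(a) = \iota(\bar a)s$ and \eqref{eq:coord} we get
\begin{equation}\label{eq:rules}
[a,b][a',b'] = [aa' + b\bar b',\, ab' + b\bar a'], \qquad \tr [a,b] = \tr_{E/F}(a).
\end{equation}

\subsubsection{Subgroups of $G(F)$}
Let
$\fJ = \left(\begin{smallmatrix} \caO_F & \caO_F \\ \fp_F & \caO_F \end{smallmatrix}\right)$,
let $\fP^r = \iota(u)^r\fJ$ for $r \in \bZ$, and let $U_\fJ^n = 1 + \fP^n$. As $2$
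is a unit, \eqref{eq:coord} shows that $\fJ = [\caO_E,\caO_E]$, whence
$\fP^r = [\fp_E^r,\fp_E^r]$. Put
\begin{align*}
J &:= \iota(E^\times)U_\fJ^n = \{ [a,b] \colon a \neq 0, \ v(b) \geq v(a) + n \}, \\
K &:= \{ [a,b] \colon a \in U_E^{m+1}, \ v(b) \geq m + n \}.
\end{align*}

\subsubsection{The base point}
Let
\[ x_0 = \mat{1}{\delta}{u}{-u\delta} \in G(E). \]
Multiplying out, one finds
\begin{equation}\label{eq:base}
\sigma(x_0) = x_0, \quad \tau(x_0) = x_0\dot w, \quad
\iota(u)x_0 = x_0\mat{u}{0}{0}{-u}, \quad sx_0 = x_0\mat{0}{\delta}{\delta^{-1}}{0}.
\end{equation}
Write $c(g) = x_0^{-1}gx_0$ for $g \in G(F)$. The last two identities give
\begin{equation}\label{eq:key}
c([a,b]) = \mat{a}{\delta b}{\delta^{-1}\bar b}{\bar a}.
\end{equation}

\subsection{Structure of $X$}

\begin{thm}\label{thm:structure}
Let $m, n \geq 1$. Then $K$ is a normal subgroup of $J$, and there are a bijection
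and a group isomorphism
\[ G(F)/K \iso X, \quad gK \mapsto gx_0I^m, \qquad\qquad
   J/K \iso \tilde I/I^m, \quad jK \mapsto c(j)I^m. \]
They carry the left action of $G(F)$ and the right action of $J/K$ on $G(F)/K$ to
the two actions on $X$.
\end{thm}

\begin{lm}\label{lm:descent}
A coset $xI^m$ lies in $X$ if and only if $xI^m = gx_0I^m$ for some $g \in G(F)$.
\end{lm}

\begin{proof}
The cosets $gx_0I^m$ lie in $X$ by \eqref{eq:base}. Conversely, let $xI^m \in X$
and put $C = xI^mx_0^{-1} \subseteq G(\bE)$. We must find in $C$ a matrix with
entries in $F$. By \eqref{eq:base},
\[ \sigma(C) = \sigma(x)I^mx_0^{-1}, \qquad \tau(C) = \tau(x)I^m\dot w^{-1}x_0^{-1}. \]
So the two conditions defining $X$ say that $\sigma(C) = C$ and that
$D := C \cap \tau(C)$ is non-empty. Now $I^m$ is an open affine $\bar k$-subspace
of $M_2(\bE)$, that is, a translate of a $u$-adically open $\bar k$-linear
subspace. Hence so are $C$, $\tau(C)$ and $D$. Moreover, $D$ is stable under both
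$\sigma$ and $\tau$.

Being open, $D$ contains a matrix $y$ whose entries are Laurent polynomials in $u$.
Their coefficients lie in an extension $k'/k$ of some finite degree $r$. Choose
$\lambda \in k'$ with $\tr_{k'/k}(\lambda) = \frac12$, and put
\[ g = \sum_{i=0}^{r-1} \sigma^i(\lambda)\,\big(\sigma^i(y) + \sigma^i\tau(y)\big). \]
This is a combination of points of $D$ whose coefficients lie in $\bar k$ and have
sum $1$. Thus $g \in D \subseteq C$. It is fixed by $\sigma$ and $\tau$, so its
entries lie in $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
A matrix $(y_{ij})$ lies in $ZI$ exactly when $v(y_{11}) = v(y_{22}) < \infty$,
$v(y_{12}) \geq v(y_{11})$ and $v(y_{21}) > v(y_{11})$. Since $v(\delta) = -n$, we
read off from \eqref{eq:key} that, for $g \in G(F)$,
\begin{equation}\label{eq:stab}
c(g) \in ZI \iff g \in J, \qquad\qquad c(g) \in I^m \iff g \in K.
\end{equation}
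(In both cases the conditions on the first row imply those on the second.) So $K$
is normal in $J$ and is the stabilizer of $x_0I^m$. With Lemma \ref{lm:descent}
this gives the bijection.

Let $i \in ZI$ and $x = x_0i$. Then $x^{-1}\sigma(x) = i^{-1}\sigma(i)$ and
$x^{-1}\tau(x) = i^{-1}\dot w\,\tau(i)$. Thus $i \in \tilde I$ if and only if
$x_0iI^m \in X$. By Lemma \ref{lm:descent} this means that $iI^m = c(j)I^m$ for
some $j \in G(F)$. Now \eqref{eq:stab} gives the isomorphism. The statement on the
actions follows from $gx_0c(j) = gjx_0$.
\end{proof}

For $i \in ZI$, the class of the upper left entry of $i$ in
$\bE^\times/U_{\bE}^{m+1}$ depends only on $iI^m$. We denote it by $d(i)$.

\begin{cor}\label{cor:d}
If $m \leq 2n - 1$, then $d$ restricts to a surjective homomorphism
$\tilde I/I^m \to E^\times/U_E^{m+1}$. On $J/K$ it is given by $[a,b] \mapsto a$.
\end{cor}

\begin{proof}
The formula is \eqref{eq:key}. It is multiplicative by \eqref{eq:rules}, as
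$b\bar b' \in aa'\fp_E^{2n}$ for $[a,b], [a',b'] \in J$.
\end{proof}

This is the projection onto the diagonal along which characters are inflated in
\cite{Iv2}.


\section{Representation theory}\label{sec:rep}

Fix a prime $\ell$ different from the characteristic of $k$. Characters and
representations are smooth, with coefficients in $\Ql$.

\subsection{Some preparations}\label{sec:prep}

\subsubsection{Admissible pairs}
The \emph{level} $\ell(\chi)$ of a character $\chi$ of $E^\times$ is the least
$r \geq 0$ with $\chi(U_E^{r+1}) = 1$. One calls $(E/F,\chi)$ \emph{admissible} if
the restriction of $\chi$ to $U_E^1$ does not factor through $\N_{E/F}$, and
\emph{minimal} if in addition the restriction to $U_E^{\ell(\chi)}$ does not. For a
character $\phi$ of $F^\times$ and a representation $\pi$ of $G(F)$, put
$\phi_E = \phi \circ \N_{E/F}$ and $\phi\pi = (\phi \circ \det) \otimes \pi$.
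Minimal pairs have odd level, and every admissible $\chi$ can be written as
$\phi_E\chi'$ with $\chi'$ minimal (\cite{BH} \S18).

Let $\bP_2^{\rm tr}(F)$ be the set of $F$-isomorphism classes of admissible pairs,
where $E/F$ runs through the ramified quadratic extensions. Let $\cA_2^{\rm tr}(F)$
be the set of isomorphism classes of irreducible cuspidal representations $\pi$ of
$G(F)$ which are \emph{ramified}, meaning that $\phi\pi \not\cong \pi$ for all
unramified $\phi \neq 1$.

\subsubsection{The representation $\pi_\chi$}\label{sec:pi}
We recall its definition from \cite{BH} \S19. Fix a character $\psi$ of $F$ which
is trivial on $\fp_F$ but not on $\caO_F$, and put $\psi_E = \psi \circ \tr_{E/F}$.
Let $\chi$ be minimal of level $m = 2n - 1$. Choose $\beta \in E$, necessarily of
valuation $-m$, such that
\begin{equation}\label{eq:beta}
\chi(1 + a) = \psi_E(\beta a) \quad \text{for all } a \in \fp_E^n.
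\end{equation}
Then $\pi_\chi := \cInd_J^{G(F)} \Lambda$, where $\Lambda$ is the character of $J$
determined by
\begin{equation}\label{eq:Lambda}
\Lambda(\iota(a)) = \chi(a) \quad (a \in E^\times), \qquad
\Lambda(1 + y) = \psi(\tr(\iota(\beta)y)) \quad (y \in \fP^n).
\end{equation}
For $\chi = \phi_E\chi'$ with $\chi'$ minimal, $\pi_\chi := \phi\pi_{\chi'}$.

\subsubsection{The tame parametrization}\label{sec:param}
By \cite{BH} \S19, 20.2 Theorem and 20.3 Lemma, the class of $\pi_\chi$ does not
depend on the choices made, and $(E/F,\chi) \mapsto \pi_\chi$ is a bijection
$\bP_2^{\rm tr}(F) \to \cA_2^{\rm tr}(F)$. The central character of $\pi_\chi$ is
$\chi|_{F^\times}$, and its normalized level is $\ell(\chi)/2$.

\subsubsection{Cohomology}
As $X$ is discrete, its compactly supported cohomology is concentrated in degree
$0$, where it is the vector space $\Ql[X]$ with basis $X$. For a character $\theta$
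of $\tilde I/I^m$, the $\theta$-part is the $G(F)$-representation
\[ \coh_c^0(X,\Ql)[\theta] = \Ql[X] \otimes_{\Ql[\tilde I/I^m]} \theta, \]
obtained by imposing the relations $xi = \theta(i)x$. It has to be read as a
quotient, since the orbits of $\tilde I/I^m$ are infinite. This is also the
convention under which the traces in \cite{Iv2} are computed (see Sections 5.2 and
5.5 there).

\subsection{Automorphic induction}\label{sec:main}

\begin{Def}[\cite{Iv2} Definition 4.1]
Let $\chi$ be minimal of level $m$, and let $2n - 1 \geq m$. With $X$ attached to
$m$ and $n$, put
\[ R_{\chi,n} = \coh_c^0(X,\Ql)[\chi \circ d]. \]
For $m = 2n - 1$ this representation is denoted by $R_\chi$. For
$\chi = \phi_E\chi'$ with $\chi'$ minimal, put $R_\chi = \phi R_{\chi'}$.
\end{Def}

\begin{thm}\label{thm:main}
For every admissible pair $(E/F,\chi)$ we have $R_\chi \cong \pi_\chi$.
Consequently $R_\chi$ is irreducible, cuspidal and ramified, with central character
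$\chi|_{F^\times}$ and normalized level $\ell(\chi)/2$, and
$(E/F,\chi) \mapsto R_\chi$ is a bijection
$\bP_2^{\rm tr}(F) \to \cA_2^{\rm tr}(F)$.
\end{thm}

Normalized level $\ell(\chi)/2$ is what is called level $\ell(\chi)$ in \cite{Iv2}
Theorem 4.2; compare Section 4.6 there.

\begin{proof}
Both sides are defined from the minimal case by the same twist, so let $\chi$ be
minimal of level $m = 2n - 1$. By Corollary \ref{cor:d}, the character
$\chi \circ d$ corresponds to the character
\[ \Lambda_\chi \colon J \to \Ql^\times, \qquad [a,b] \mapsto \chi(a). \]
As $J$ is open in $G(F)$, Theorem \ref{thm:structure} gives
\begin{equation}\label{eq:induced}
R_{\chi,n} \cong \Ql[G(F)/K] \otimes_{\Ql[J/K]} \Lambda_\chi
 \cong \Ql[G(F)] \otimes_{\Ql[J]} \Lambda_\chi \cong \cInd_J^{G(F)} \Lambda_\chi.
\end{equation}
It remains to see that $\Lambda_\chi$ satisfies \eqref{eq:Lambda}. The first
condition holds because $\iota(a) = [a,0]$. For $y = [a,b] \in \fP^n$, formulas
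\eqref{eq:beta} and \eqref{eq:rules} give
\[ \Lambda_\chi(1 + y) = \chi(1 + a) = \psi_E(\beta a)
   = \psi(\tr [\beta a, \beta b]) = \psi(\tr(\iota(\beta)y)). \]
Hence $\Lambda_\chi = \Lambda$ and $R_\chi \cong \pi_\chi$. The other assertions
are now those of Section \ref{sec:param}.
\end{proof}

\begin{rem}
The proof of \eqref{eq:induced} used only that $2n - 1 \geq m$. It therefore
describes all the representations $R_{\chi,n}$. For $n \geq m + 1$ this description
is obtained in \cite{Iv2} Section 4.8 by a separate trace computation.
\end{rem}

\subsection{Irreducibility and injectivity}\label{sec:irred}

In \cite{Iv2} the irreducibility of $R_\chi$ is shown, and $\chi$ is recovered up
to conjugation, without using the tame parametrization. The coordinates $[a,b]$
allow this too. What follows is the standard intertwining argument
(cf. \cite{BH} \S\S15--16).

\begin{prop}\label{prop:intertwining}
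Let $\chi, \chi'$ be minimal characters of $E^\times$ of level $m = 2n - 1$.
Suppose that $g \in G(F)$ intertwines $\Lambda_\chi$ with $\Lambda_{\chi'}$, that
is, $\Lambda_\chi(gjg^{-1}) = \Lambda_{\chi'}(j)$ for all $j \in J \cap g^{-1}Jg$.
Then either $g \in J$ and $\chi' = \chi$, or $g \in Js$ and
$\chi' = \chi \circ \tau$.
\end{prop}

\begin{proof}
Let $\beta, \beta'$ be attached to $\chi, \chi'$ by \eqref{eq:beta}. Under the
perfect pairing $\psi(\tr(yy'))$ on $M_2(F)$, the annihilator of $\fP^n$ is
$\fP^{1-n}$, by \eqref{eq:rules}. By \eqref{eq:Lambda}, the element
$g^{-1}\iota(\beta)g - \iota(\beta')$ annihilates $\fP^n \cap g^{-1}\fP^ng$. So it
lies in $\fP^{1-n} + g^{-1}\fP^{1-n}g$. Write $g = [a,b]$ and
$r = \min(v(a),v(b))$. Multiplying on the left by $g \in \fP^r$, we obtain
\[ [(\beta - \beta')a,\, (\beta - \bar\beta')b]
   = \iota(\beta)g - g\iota(\beta') \in \fP^{r+1-n}. \]
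As $m$ is odd, $v(\beta' - \bar\beta') = -m$. Hence $\beta - \bar\beta'$ or
$\beta - \beta'$ has valuation $-m$. In the first case $v(b) \geq r + n$, so
$g \in J$. In the second case $v(a) \geq r + n$, so $gs = [b,a] \in J$. Since
$s[a',b']s = [\bar a',\bar b']$, the element $s$ normalizes $J$, and the relation
between $\chi$ and $\chi'$ follows by taking $j \in \iota(E^\times)$.
\end{proof}

We have $\chi \neq \chi \circ \tau$, because $\tau$ inverts the group
$U_E^m/U_E^{m+1}$, which has odd order. So only elements of $J$ intertwine
$\Lambda_\chi$ with itself. For a character of an open subgroup which contains the
center and is compact modulo it, this property implies that the compact induction
is irreducible and cuspidal (\cite{BH} 11.4 Theorem). Further, if
$R_\chi \cong R_{\chi'}$ with $\chi, \chi'$ as in the proposition, then Frobenius
reciprocity and the Mackey formula provide an intertwining element, so that
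$\chi' \in \{\chi, \chi \circ \tau\}$.

\subsection{Non-minimal pairs}\label{sec:nonminimal}

Theorem \ref{thm:structure} imposes no condition on $m$ and $n$. This lets us
realize $\pi_\chi$ for non-minimal $\chi$ in the cohomology itself, without
twisting afterwards.

\begin{prop}
Let $\chi = \phi_E\chi'$ be admissible and not minimal, with $\chi'$ minimal of
level $2n - 1$. Then $m = \ell(\chi)$ is even. For $X$ and $\tilde I$ attached to
$m$ and $n$, there is a character $\theta$ of $\tilde I/I^m$ with
$\theta(\diag(a,\bar a)) = \chi(a)$ for all $a \in E^\times$ and
$\coh_c^0(X,\Ql)[\theta] \cong \pi_\chi$.
\end{prop}

\begin{proof}
We have $\N_{E/F}(U_E^{2r-1}) = \N_{E/F}(U_E^{2r}) = U_F^r$ for $r \geq 1$, so
$\phi_E$ has even level. This level exceeds $2n - 1$, as $\chi$ is not minimal.
Hence it equals $m$, and $\phi$ is trivial on $U_F^{m/2+1}$. By \eqref{eq:key},
$\det [a,b] = a\bar a - b\bar b$, which lies in $U_F^{m/2+1}$ when $[a,b] \in K$.
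Thus $(\phi \circ \det)\Lambda_{\chi'}$ is a character of $J/K$. Let $\theta$ be
the corresponding character of $\tilde I/I^m$. Its value at
$\diag(a,\bar a) = c([a,0])$ is $\chi(a)$. As in \eqref{eq:induced},
\[ \coh_c^0(X,\Ql)[\theta]
   \cong \cInd_J^{G(F)} \big((\phi \circ \det)\Lambda_{\chi'}\big)
   \cong \phi\pi_{\chi'} = \pi_\chi. \qedhere \]
\end{proof}


\end{document}
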